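\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hmargin=1.1in,vmargin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\db}{\mathchar'26\mkern-11mu\mathrm d}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Sw}{\mathscr S}
\newcommand{\De}{\mathscr D}
\newcommand{\We}{\mathscr W}
\newcommand{\trho}{\tilde\rho}
\newcommand{\brho}{\bar\rho}
\newcommand{\se}{\mathsf e}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

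\title[The classical KMS condition in infinite volume]{The Classical KMS Condition for Bose Gases in Infinite Volume and Dimension $d\le3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Kubo--Martin--Schwinger (KMS) condition survives the classical-field limit for interacting Bose gases in the whole space $\R^d$, $d\le3$. The result holds for all tempered quantum KMS states, at arbitrary coupling and chemical potential. The states need not have a density matrix or be translation invariant, and all uniform bounds are deduced from the KMS condition itself. Every Wigner measure satisfies the classical KMS condition for the Wick-renormalized Hartree Hamiltonian. The admissible interactions include the Bessel potentials of every positive order in two dimensions and the Yukawa potential in three. On the torus, we identify the limit with the Gibbs measure.
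\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A confined quantum system has one equilibrium state at inverse temperature $\beta$, given by the density matrix $e^{-\beta H}/Z$. A gas filling the whole space has no such density matrix and may have many equilibrium states. They are singled out by the KMS condition
\[
\omega(A\,\tau_{\ii\beta}(B))=\omega(BA),
\]
where $\tau$ is the time evolution. The classical counterpart, due to Gallavotti and Verboven \cite{GV}, is the identity
\[
\nu(\{a,b\})=\beta\,\nu(b\,\{a,\mathfrak h\})
\]
for a measure $\nu$ on phase space and a Hamiltonian $\mathfrak h$.

Ammari, Farhat, Petrat and Rout \cite{AFPR} proved that the first condition turns into the second for the Gibbs states of a confined one-dimensional Bose gas. They proposed two extensions: to KMS states without a density matrix, and to higher dimensions, where renormalization is needed. The present paper carries out both at once, under Assumptions~\ref{ass:U} and~\ref{ass:V}.

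\begin{theorem*}
Let $d\le3$. For small values of the semiclassical parameter $\eps$, the renormalized Bose gas on $\R^d$ has tempered quantum $\beta$-KMS states. Every family $(\omega_\eps)$ of such states has Wigner measures, and each of these satisfies the classical $\beta$-KMS condition.
\end{theorem*}

Here ``tempered'' means that local moments grow at most polynomially in space, for each $\eps$ separately. Nothing uniform in $\eps$ is assumed about the states.

\medskip\noindent\textbf{Outline of the paper.}
Section~\ref{sec:model} sets up the model and the two KMS conditions. Section~\ref{sec:main} states the results and compares them with earlier work. Section~\ref{sec:QKMS} draws three consequences from the quantum KMS condition. Section~\ref{sec:deriv} proves the uniform estimates and reduces the theorem to three propositions, which are proved in Section~\ref{sec:semi}. The appendices treat the Yukawa potential, the existence of KMS states, and the torus.

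\section{Bose gases in dimension \texorpdfstring{$d\le3$}{d<=3}}\label{sec:model}

\subsection{One-particle setting}
Let $d\in\{1,2,3\}$, $T=1-\Delta$, $\De=C_c^\infty(\R^d)$, and let $\Sw$ be the Schwartz space. We identify Fourier multipliers with their symbols, so that $T(p)=\jb p^2$, and write $\db p=(2\pi)^{-d}\dd p$. The letter $C$ denotes a constant. The letter $r$ denotes a bounded, even, non-negative function that decays faster than every power. Both may change from line to line. Unless we say otherwise, they depend neither on $\eps$ nor on the state.

\begin{assumption}[External potential]\label{ass:U}
The functions $U_\eps$ are real and smooth. For some $m_0\ge0$ and all $\gamma$ they satisfy $|\partial^\gamma U_\eps(x)|\le C_\gamma\jb x^{m_0}$, and they converge pointwise to a function $U$ as $\eps\to0$.
\end{assumption}

The main example is a constant $U$ of either sign, which plays the role of a chemical potential.

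\begin{assumption}[Interaction potential]\label{ass:V}
$V$ is real and even, and one of the following holds.
\begin{enumerate}
\item[(a)] For some $\alpha>d$, we have $\hat V\ge C^{-1}\jb p^{-\alpha}$ and $|\partial^\gamma\hat V|\le C_\gamma\jb p^{-\alpha}$ for all $\gamma$.
\item[(b)] $\hat V=\lambda\jb p^{-\alpha}$ with $\lambda>0$, where $0<\alpha\le d$ if $d\le2$, and $2\le\alpha\le3$ if $d=3$.
\item[(c)] $d=1$, and $V\ge0$ is bounded, rapidly decreasing, and bounded below by a positive constant near the origin.
\end{enumerate}
\end{assumption}

We call $d=3$, $\alpha=2$ the \emph{Yukawa case}. There $V(x)=\lambda e^{-|x|}/(4\pi|x|)$. The renormalization constant is the density of the free gas,
\[
\brho=\int\frac{\eps\,\db p}{e^{\beta\eps T(p)}-1}\ \asymp\ 1,\quad\log(1/\eps),\quad\eps^{-1/2}\qquad\text{for }d=1,2,3.
\]
A positive symbol $m$, possibly depending on $\eps$, is called \emph{regular} if for some $k$ we have $m(p)\ge C^{-1}\jb p^{-k}$ and $|\partial^\gamma m(q)|\le C_\gamma\jb{p-q}^km(p)$ for all $p,q$ and $|\gamma|\ge0$.

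\begin{lemma}[Splitting]\label{lem:split}
For small $\eps$ we can write $V=V_1+V_2$, where $\hat V_1\le C\jb p^{-\alpha}$ is regular and integrable, $V_2\ge0$, and
\begin{equation}\label{eq:split}
\int\jb x^kV_2\le C_k\upsilon\quad\text{for all }k,\qquad \brho\,\big(\eps V_1(0)+\brho\,\upsilon\big)\le C.
\end{equation}
Here $\upsilon=0,\ \eps^{\alpha/2},\ 1$ in cases {\rm(a), (b), (c)} respectively, and $\alpha=2$ in case {\rm(c)}.
\end{lemma}

\begin{proof}
In case (a) take $V_1=V$. In case (c) take $V_1=b(1-|x|/b)_+^2$ with $b$ small. In case (b) write
\[
\hat V=c_\alpha\lambda\int_0^\infty t^{1-\alpha/2}(t+T)^{-2}\,\dd t,
\]
and let $\hat V_1$ be the part $t\le1/\eps$. The symbols $(t+T)^{-2}$ satisfy the derivative bounds uniformly in $t$. Their kernels are positive, with moments $O((1+t)^{-2})$. Finally $V_1(0)\le C\eps^{(\alpha-d)/2}$, with an extra logarithm if $\alpha=d$.
\end{proof}

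We put $V_\flat=V_1$, except in the Yukawa case, where
\[
\hat V_\flat=\lambda\int_0^{1/\eps}(1+t)^{-1/4}(t+T)^{-2}\,\dd t .
\]
This symbol is regular too. It satisfies $\hat V_\flat\le C\jb p^{-5/2}$ and $\hat V_1\le C\jb p^{1/2}\hat V_\flat$.

\subsection{Fields and mean-field Hamiltonian}
We use scaled fields $a(f)=\int\bar f(x)a(x)\,\dd x$ with $[a(f),a^*(g)]=\eps\jb{f,g}$. Set
\[
\Phi(f)=\frac{a(f)+a^*(f)}{\sqrt2},\qquad W(f)=e^{\ii\Phi(f)},\qquad\trho(\phi)=\int\phi(x)\big(a^*(x)a(x)-\brho\big)\dd x .
\]
The formal Hamiltonian is
\[
H=\int a^*(x)\big(T+U_\eps-\brho\hat V(0)\big)a(x)\,\dd x+\frac12\iint V(x-y)\,a^*(x)a^*(y)a(y)a(x)\,\dd x\,\dd y .
\]
Only its commutators with local observables are needed. We have $[H,a(g)]=-\eps F(g)$, where $F(g)=a(Tg)+B(g)$ and
\[
B(g)=a(U_\eps g)+\iint\bar g(x)V(x-y)\big(a^*(y)a(y)-\brho\big)a(x)\,\dd x\,\dd y .
\]
Also $[H,W(f)]=W(f)(W(f)^*HW(f)-H)$. The last factor is a polynomial of degree three in the fields, computed from
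\begin{equation}\label{eq:shift}
W(f)^*a(x)W(f)=a(x)+\ii\eps f(x)/\sqrt2 .
\end{equation}
Let $\We$ be the linear span of the $W(f)$ with $f\in\De$.

\subsection{Quantum KMS states}
The quasi-local algebra is generated by the bounded operators on the Fock spaces over $L^2(\Lambda)$, for all cubes $\Lambda$. Let $\omega$ be a locally normal state on it, with GNS space $\mathcal K$, vector $\Omega$ and von Neumann algebra $\mathcal M$. The $*$-algebra $\We$ is $*$-strongly dense in $\mathcal M$. Put
\[
n(x)=\|a(x)\Omega\|^2,\qquad n_2(x,y)=\|a(y)a(x)\Omega\|^2 .
\]
We call $\omega$ \emph{tempered} if
\[
z\longmapsto\int_{|x-z|\le1}\Big(n(x)+\int_{|y-x|\le2}\big(1+|V(x-y)|\big)\,n_2(x,y)\,\dd y\Big)\dd x
\]
is bounded by a polynomial. In a tempered state, the expectations below involve Weyl operators and at most four fields. They are evaluated by using the commutation relations and letting at most two fields act on $\Omega$ on each side. By the Cauchy--Schwarz inequality they are finite and continuous in test functions from $\Sw$. In particular $\omega(A^*[H,A'])$ is defined for $A,A'\in\We$.

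\begin{definition}[Quantum KMS condition]\label{def:qkms}
A tempered state is a \emph{$\beta$-KMS state} if $\Omega$ is separating for $\mathcal M$ and its modular operator $e^{-K}$ satisfies
\begin{equation}\label{eq:qkms}
\jb{A\Omega,KA\Omega}\le\beta\,\omega(A^*[H,A])\qquad\text{for all }A\in\We .
\end{equation}
It is part of the condition that the right-hand side is real.
\end{definition}

\begin{remark}
Suppose that $\omega$ is $\beta$-KMS in the usual sense for a $W^*$-dynamics on $\mathcal M$. Then $\Omega$ is separating and $e^{\ii tK/\beta}$ implements the dynamics \cite[Section 5.3.1]{BR}. If the generator acts on $\We$ as $\ii[H,\cdot]$ in the sense of forms, \eqref{eq:qkms} holds with equality. So all such states are covered. We ask only for the inequality because it passes to thermodynamic limits. It is an operator form of the energy--entropy balance inequality \cite[Theorem 5.3.15]{BR}. A matrix form of that inequality appears in \cite{FFS}.
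\end{remark}

\subsection{Classical energy and KMS condition}
For $u\in\Sw'$ write $u(g)=\jb{g,u}$ and $e_f(u)=e^{\sqrt2\,\ii\Real u(f)}$. Fix a real even $\theta\in\De$ with $\theta(0)=1$. Let $\theta_N$ be the multiplier $\theta(p/N)$, and set
\[
\Theta_N=|\theta_Nu|^2-\int\frac{\theta(p/N)^2}{\beta T(p)}\,\db p .
\]
A probability measure $\nu$ on $\Sw'$ is \emph{admissible} if the following two conditions hold.
\begin{enumerate}
\item For $\phi\in\De$, $\int\phi\,\Theta_N$ converges in $L^1(\nu)$ to some $\Theta(\phi)$, and $\Theta$ extends to a continuous map $\Sw\to L^2(\nu)$.
\item For some $\kappa\ge0$ and all $h\in\De$, we have $hu\in L^2(\nu;H^{-\kappa})$ and $h\,(V*\Theta)\in L^2(\nu;H^\kappa)$.
\end{enumerate}
Thus $\Theta={:}|u|^2{:}$ is the Wick square. The formal Hamiltonian is
\[
\mathfrak h(u)=\jb{u,Tu}+\Theta(U)+\tfrac12\jb{\Theta,V*\Theta},\qquad\text{with}\qquad\partial_{\bar u}\mathfrak h=X(u):=(T+U)u+(V*\Theta)u .
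\]
By (2), $\jb{g,X(u)}\in L^1(\nu)$ is defined by duality for every $g\in\De$.

\begin{definition}[Classical KMS condition]\label{def:ckms}
A measure $\nu$ satisfies the classical $\beta$-KMS condition if it is admissible and
\begin{equation}\label{eq:ckms}
\beta\int e_f\,\jb{g,X(u)}\,\dd\nu=\frac{\ii}{\sqrt2}\jb{g,f}\int e_f\,\dd\nu\qquad\text{for all }f,g\in\De .
\end{equation}
\end{definition}

With the conventions of \cite{AFPR}, $\{e_g,e_f\}=-2\operatorname{Im}\jb{g,f}\,e_{f+g}$ and $\{e_g,\mathfrak h\}=2\sqrt2\,\ii\,e_g\operatorname{Im}\jb{g,X}$. Hence \eqref{eq:ckms} is equivalent to their condition $\nu(\{e_g,e_f\})=\beta\nu(e_f\{e_g,\mathfrak h\})$.

\section{Main result}\label{sec:main}

\subsection{Wigner measures}
We adapt the definition of Ammari and Nier \cite{AN} to distribution-valued fields.

\begin{definition}
A probability measure $\nu$ on $\Sw'$ is a \emph{Wigner measure} of $(\omega_\eps)$ if, along some sequence $\eps\to0$, we have $\omega_\eps(W(f))\to\nu(e_f)$ for all $f\in\Sw$.
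\end{definition}

\subsection{Main statement}

\begin{theorem}[Quantum-to-classical KMS limit]\label{thm:main}
Let $d\le3$ and $\beta>0$, and let Assumptions~\ref{ass:U} and~\ref{ass:V} hold. There is $\eps_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] For every $\eps\le\eps_0$ there is a tempered $\beta$-KMS state.
\item[(ii)] Let $(\omega_\eps)_{\eps\le\eps_0}$ be any family of tempered $\beta$-KMS states. Every sequence $\eps\to0$ has a subsequence that generates a Wigner measure.
\item[(iii)] Every Wigner measure $\nu$ of $(\omega_\eps)$ satisfies the classical $\beta$-KMS condition. Along a sequence generating $\nu$, for all $g,h,\phi\in\Sw$,
\[
\omega_\eps(a^*(g)a(h))\to\nu\big(\overline{u(g)}\,u(h)\big),\qquad\omega_\eps(\trho(\phi))\to\nu(\Theta(\phi)).
\]
\end{enumerate}
\end{theorem}

Gibbs states in a trap are tempered KMS states (Appendix~\ref{app:exist}). Take $U_\eps=U+|x/L_\eps|^{2k}$ with $k$ a large integer. The theorem then covers the joint thermodynamic and classical limit, with $L_\eps\to\infty$ at an arbitrary rate.

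On $\mathbb T^d=(\R/2\pi\mathbb Z)^d$ the limit is unique. Let $\mu_0$ be the Gaussian measure with covariance $(\beta T)^{-1}$, and let
\[
\mathfrak h_I=\Theta(U)+\frac1{2(2\pi)^d}\sum_{k\in\mathbb Z^d}\hat V(k)\big(|\hat\Theta(k)|^2-\mu_0(|\hat\Theta(k)|^2)\big).
\]
This series converges in $L^2(\mu_0)$ by Wick's theorem; see \cite{OOT} for $d=3$.

\begin{corollary}\label{cor:torus}
On $\mathbb T^d$, with $U_\eps$ periodic and $V$ periodized, the Gibbs states have exactly one Wigner measure. It is the probability measure proportional to $e^{-\beta\mathfrak h_I}\mu_0$, and the convergence in Theorem~\ref{thm:main}{\rm(iii)} holds as $\eps\to0$.
\end{corollary}

\begin{remark}[Scope]
We do not claim uniqueness on $\R^d$, where phase transitions are expected for $d=3$. Contact interactions, and Bessel potentials with $\alpha<2$ in $d=3$, are not covered. For $d=1$ the constant $\brho$ converges and can be absorbed in $U_\eps$, which gives the Hamiltonian of \cite{AFPR}. In their confined setting, \cite{AFPR} allow some non-smooth traps and some non-negative interactions that our assumptions exclude.
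\end{remark}

\subsection{Background and previous results}
The classical KMS condition was derived for the Bose--Hubbard model on a finite graph in \cite{AR}, and for confined one-dimensional Gibbs states in \cite{AFPR}. Its relation to Gibbs measures is studied in \cite{AS}.

Nonlinear Gibbs measures were derived from quantum Gibbs states in \cite{LNR15} for $d=1$, and in \cite{LNR21,FKSS22} for $d=2,3$ with bounded interactions. Local $\Phi^4_d$ limits are obtained in \cite{FKSS25,NZZ25,CKRG,Liang}, and time-dependent correlations in \cite{NZZdyn}. All of these works concern a torus or a trap. On a lattice, an infinite-volume limit at small coupling is treated in \cite{FKSS23}, and KMS states are constructed in \cite{DLL}. We know of no earlier derivation for the continuum gas in infinite volume.

For fixed singular interactions, Nam, Zhu and Zhu \cite{NZZ26} treat $\hat V=\jb p^{-\alpha}$ on $\mathbb T^2$ with $\frac32<\alpha\le2$. Corollary~\ref{cor:torus} covers all $\alpha>0$ on $\mathbb T^2$ and all $\alpha\ge2$ on $\mathbb T^3$. Their mode of convergence is stronger than ours, since it includes the free energy and all reduced density matrices.

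\subsection{Proof strategy}
Without a partition function, the estimates must come from \eqref{eq:qkms}. We measure the deviation of $\omega$ from the free equilibrium by a vector-valued field $\eta$. It is the Araki--Woods annihilation operator \cite{AW} applied to $\Omega$, and $\|\eta\|^2$ is a quantum relative Fisher information.

The KMS condition bounds the local size of $\eta$ by an explicit expression in which the interaction energy appears with a negative sign. This gives a closed inequality for both quantities, which we solve by iteration in space. An approximate integration by parts formula, with error controlled by $\eta$, then shows that high momenta do not contribute to the renormalized density or to the cubic term.

Several ingredients have known ancestors. Bounds on all tempered Gibbs measures were obtained from integration by parts, for lattice systems, in \cite{AKPR}. Lemma~\ref{lem:split} is used in the manner of Onsager's lemma. Double commutator bounds are central to \cite{LNR21}, and limits across varying GNS spaces are used in \cite{NZZdyn}. Appendix~\ref{app:Y} is an instance of Stein's method, and Appendix~\ref{app:exist} uses a variational formula of Kosaki's type \cite{Ko}.

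\section{Consequences of the quantum KMS condition}\label{sec:QKMS}

The substitution $(a,\eps,V)\to(\sqrt\beta\,a,\beta\eps,V/\beta)$ reduces everything to $\beta=1$, which we assume from now on. Let $\omega$ be a tempered KMS state and $J$ its modular conjugation. We use the standard relations \cite[Section 2.5]{BR}
\begin{equation}\label{eq:tomita}
JKJ=-K,\qquad Je^{-K/2}A\Omega=A^*\Omega,\qquad\jb{e^{-K/2}A\Omega,e^{-K/2}A'\Omega}=\omega(A'A^*).
\end{equation}
They hold for $A,A'\in\mathcal M$. By closure they also hold for products of a Weyl operator and a field.

\subsection{The first-order inequality}
Let $\We'$ be the span of $\We$ and all $a(f)$, $a^*(f)$ with $f\in\Sw$.

\begin{lemma}\label{lem:first}
Inequality \eqref{eq:qkms} holds on $\We'$. Moreover, for $A,A'\in\We'$,
\begin{equation}\label{eq:first}
\big|\omega(A^*[H,A'])-\omega([A^*,A'])\big|^2\le\mathcal D(A)\,\mathcal D(A'),
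\end{equation}
where $\mathcal D(A)=\omega(A^*[H,A])+\omega(A[H,A^*])$.
\end{lemma}

\begin{proof}
For test functions in $\De$, replace each $\Phi(f)$ in $A$ by $(W(tf)-1)/(\ii t)$. This gives $A_t\in\We$. As $t\to0$, the vectors $A_t\Omega$ and $A_t^*\Omega$ converge. Since local particle numbers have second moments, $A_ta(y)\Omega$ and $A_t^*a(y)\Omega$ converge in $L^2_{\rm loc}(\dd y;\mathcal K)$, with polynomial bounds. So the right-hand side of \eqref{eq:qkms} converges. The left-hand side is lower semicontinuous, because $K+e^{-K}\ge0$ and $e^{-K/2}A_t\Omega$ converges. The same argument extends the inequality from $\De$ to $\Sw$.

Since $K\ge1-e^{-K}$, the form $\mathcal Q(A,A')=\omega(A^*[H,A'])-\omega([A^*,A'])$ is non-negative. Also $\mathcal Q(A,A)+\mathcal Q(A^*,A^*)=\mathcal D(A)$. The Cauchy--Schwarz inequality for $\mathcal Q$ gives \eqref{eq:first}.
\end{proof}

The commutation relations give $\omega([B(f),a^*(h)])=\eps D(f,h)$, where
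\begin{equation}\label{eq:D}
D(f,h)=\int\bar fh\,\big(U_\eps+V*(n-\brho)\big)+\iint\bar f(x)V(x-y)h(y)\,\omega(a^*(y)a(x))\,\dd x\,\dd y .
\end{equation}
Because $\omega(a(f)F(f)^*)$ is real, it follows that
\begin{equation}\label{eq:Da}
\mathcal D(a(f))=\eps^2\big(\jb{f,Tf}+D(f,f)\big).
\end{equation}

\subsection{Integration by parts}
For $0\le s\le1$ define
\[
\Gamma_s=\frac{\eps\,e^{s\eps T}}{e^{\eps T}-1},\qquad\psi f=a^*(f)\Omega,\qquad\eta f=\frac1\eps\big(\psi\Gamma_0^{1/2}f-e^{-K/2}\psi\Gamma_1^{1/2}f\big).
\]
Note that $\Gamma_1=\Gamma_0+\eps$, and that $\eta=0$ for the free gas. Let $G$ be the kernel of $\Gamma_0$, so that $0\le G\le G(0)=\brho$.

\begin{lemma}\label{lem:ibp}
If $Y$ satisfies \eqref{eq:tomita}, then
\[
\big|\omega(a^*(g)Y)-\eps^{-1}\omega([Y,a^*(\Gamma_0g)])\big|\le\|Y^*\Omega\|\,\|\eta\Gamma_0^{1/2}g\|+\|Y\Omega\|\,\|\eta\Gamma_1^{1/2}g\| .
\]
\end{lemma}

\begin{proof}
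Expand $\jb{Y^*\Omega,\eta\Gamma_0^{1/2}g}+\jb{e^{-K/2}Y^*\Omega,\eta\Gamma_1^{1/2}g}$. The two terms containing $(\Gamma_0\Gamma_1)^{1/2}$ cancel. By \eqref{eq:tomita}, the rest equals $\eps^{-1}\big(\omega(Ya^*(\Gamma_0g))-\omega(a^*(\Gamma_1g)Y)\big)$.
\end{proof}

\subsection{Entropy production}
We define non-negative sesquilinear forms $\Pi_s$ on $\Sw$, for $0\le s\le1$. For $0<s<1$ put
\[
P_sf=e^{-sK/2}\big(\eps^{-1}K\psi f-\psi Tf\big),\qquad\Pi_s(f,h)=\jb{P_sf,P_sh}.
\]
Let $\eps^2\Pi_0(f,f)$ be the right-hand side minus the left-hand side of \eqref{eq:qkms} for $A=a^*(f)$. Let $\eps^2\Pi_1(f,f)$ be the same difference for $A=a(f)$. By \eqref{eq:tomita} and polarization,
\begin{equation}\label{eq:Pi01}
\begin{aligned}
\eps^2\Pi_0(f,h)&=\eps\,\omega(F(f)a^*(h))-\jb{\psi f,K\psi h},\\
\eps^2\Pi_1(f,h)&=-\eps\,\omega(a^*(h)F(f))+\jb{\psi f,Ke^{-K}\psi h}.
\end{aligned}
\end{equation}
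Write $|f|_s^2=\Pi_s(f,f)$. Let $\mathfrak m$ be Lebesgue measure on $[0,1]$ plus unit masses at $0$ and $1$.

\begin{lemma}\label{lem:prod}
For $f\in\Sw$,
\begin{align}
\eta f&=\frac12\int_0^1P_s\Gamma_s^{1/2}f\,\dd s,\label{eq:eta}\\
\int|f|_s^2\,\dd\mathfrak m&\le2\jb{f,Tf}+2D(f,f)+2\|a(Tf)\Omega\|^2+\eps\|Tf\|^2,\label{eq:crude}\\
\int\Pi_s(f,\Gamma_sf)\,\dd\mathfrak m&=D(f,\Gamma_0f)-\omega(a^*(f)B(f)).\label{eq:identity}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:first}, $\psi$ maps $\Sw$ continuously into the form domain of $(1+|K|)(1+e^{-K})$. Since $\int_0^1e^{-sK}\dd s=(1-e^{-K})/K\le(1+e^{-K})/2$,
\[
\int_0^1|f|_s^2\,\dd s\le2\eps^{-2}\jb{\psi f,K(1-e^{-K})\psi f}+\jb{\psi Tf,(1+e^{-K})\psi Tf}.
\]
Adding \eqref{eq:Pi01} with $h=f$ gives \eqref{eq:crude}. The maps $s\mapsto\Gamma_sf$ and $s\mapsto\Gamma_s^{1/2}f$ are $C^1$ into $\Sw$. So \eqref{eq:crude} also shows that the other two integrals converge absolutely.

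The derivative of $e^{-sK/2}\psi\Gamma_s^{1/2}f$ is $-\frac\eps2P_s\Gamma_s^{1/2}f$, which gives \eqref{eq:eta}. Finally, the function
\[
\varphi(s)=\eps^{-1}\jb{\psi f,Ke^{-sK}\psi\Gamma_sf}-\jb{\psi Tf,e^{-sK}\psi\Gamma_sf}
\]
is continuous on $[0,1]$, and $\varphi'(s)=-\eps\Pi_s(f,\Gamma_sf)$ on $(0,1)$. By \eqref{eq:Pi01},
\[
\varphi(0)=\omega(B(f)a^*(\Gamma_0f))-\eps\Pi_0(f,\Gamma_0f),\qquad\varphi(1)=\omega(a^*(\Gamma_1f)B(f))+\eps\Pi_1(f,\Gamma_1f).
\]
Subtracting gives \eqref{eq:identity}.
\end{proof}

\section{Derivation of the classical KMS condition}\label{sec:deriv}

\subsection{Wave packets}
Fix a real even $\chi_1\in\Sw$ with $\|\chi_1\|_2=1$, such that $\hat\chi_1\ge0$ is supported in the unit ball. For a small $\delta\in(0,1)$ put
\[
\chi_z(x)=\delta^{d/2}\chi_1(\delta(x-z)),\qquad w_z=\chi_z^2,\qquad f_{z,p}(x)=e^{\ii p\cdot(x-z)}\chi_z(x).
\]
Then
\begin{equation}\label{eq:frame}
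\int\overline{f_{z,p}(x)}f_{z,p}(y)\,\db p=w_z(x)\,\delta_0(x-y),\qquad g=\iint\jb{f_{y,q},g}f_{y,q}\,\dd y\,\db q .
\end{equation}
The number $\delta$ will depend only on $d$ and $V$. Constants $C$ and functions $r$ may depend on it. By contrast, $C_0$ does not depend on $\delta$, and $r_\delta$ denotes a function $\delta^dr(\delta\,\cdot)$ with $r$ independent of $\delta$. Convolutions act on the variable $z$.

\begin{lemma}\label{lem:symbol}
Let $m$ be a multiplier with $|\partial^\gamma m|\le c_\gamma b$ on the ball $B(p,2)$, for all $|\gamma|\ge1$. For every continuous seminorm $|\cdot|$ on $\Sw$,
\[
|mf_{z,p}-m(p)f_{z,p}|^2\le b^2\delta^2\,\big(r_\delta*|f_{\cdot,p}|^2\big)(z),
\]
where $r_\delta$ depends only on $\delta$ and the $c_\gamma$.
\end{lemma}

\begin{proof}
Let $\vartheta\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,1)$. As a function of $(q-p)/\delta$, the symbol $(m(q)-m(p))\vartheta((q-p)/\delta)$ is $b\delta$ times an element of a bounded subset of $\De$. Its kernel $k$ therefore satisfies $|k|\le b\delta\,r_\delta$. Moreover $mf_{z,p}-m(p)f_{z,p}=\int k(y)f_{z+y,p}\,\dd y$. Apply the Cauchy--Schwarz inequality.
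\end{proof}

The quantities to be estimated are
\begin{gather*}
E(z,p)=\int|\Gamma_s^{1/2}f_{z,p}|_s^2\,\dd\mathfrak m,\qquad S(z,p)=\hat V_\flat(p)\,\|\trho(f_{z,p})\Omega\|^2,\\
E(z)=\int E(z,p)\,\db p,\qquad S(z)=\int S(z,p)\,\db p,\qquad R(z)=\iint w_z(x)V_2(x-y)n_2(x,y)\,\dd x\,\dd y .
\end{gather*}
By \eqref{eq:eta}, $\|\eta f_{z,p}\|^2\le E(z,p)$.

A \emph{packet family at $z$} is a family $(g_p)_{p\in\R^d}$ such that the functions $e^{-\ii p\cdot x}g_p(x+z)$ form a bounded subset of $\Sw$. Estimates for such families depend only on this bounded set. Put
\[
c_0(p)=\jb p^{-2}(1+\eps|p|^2)^{-2},\qquad c_1(p)=\jb p^{-2}+\eps .
\]
For $j=0,1$, the symbol $\Gamma_j^{1/2}$ and its derivatives are $O(c_j^{1/2})$. Hence $c_j(p)^{-1/2}\Gamma_j^{1/2}g_p$ is again a packet family.

\begin{lemma}\label{lem:packet}
Let $g_p,h_p$ be packet families at $z$, and let $Z=W(f)$ with $f$ in a bounded subset of $\Sw$. Put
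\[
\se(p)=\iint r(z-y)r(p-q)\|\eta f_{y,q}\|^2\,\dd y\,\dd q,\qquad\mathsf b=(c_0c_1\se)^{1/2}+c_1\se .
\]
For a suitable $r$,
\begin{gather}
\|\eta\Gamma_j^{1/2}g_p\|^2\le c_j\se,\qquad\|a(g_p)\Omega\|^2\le C(c_0+c_1\se),\label{eq:pa}\\
\big|\omega(a^*(g_p)Za(h_p))-\eps^{-1}\omega([Za(h_p),a^*(\Gamma_0g_p)])\big|\le C\,\mathsf b(p),\label{eq:pb}\\
\hat V_\flat(p)\,\|\trho(g_p)\Omega\|^2\le\iint r(z-y)r(p-q)S(y,q)\,\dd y\,\dd q .\label{eq:pc}
\end{gather}
Moreover $\|\se\|_1\le r*E(z)$. With $\varsigma^2=N^{-1}+\eps^{1/2}$ and $N\ge1$,
\begin{equation}\label{eq:tail}
\int_{|p|>N}\mathsf b\,\dd p\le C\big(\varsigma\|\se\|_1^{1/2}+\varsigma^2\|\se\|_1\big).
\end{equation}
\end{lemma}

\begin{proof}
For any packet family at $z$ we have $|\jb{f_{y,q},g_p}|\le r(z-y)r(p-q)$. The second formula in \eqref{eq:frame} and the Cauchy--Schwarz inequality give the first bound in \eqref{eq:pa}. They also give \eqref{eq:pc}, because $\hat V_\flat$ is regular.

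Let $\mathsf a=\|a(g_p)\Omega\|$. Lemma~\ref{lem:ibp} with $Y=a(g_p)$ gives
\[
\mathsf a^2\le Cc_0+(\mathsf a+C\sqrt\eps)(c_0\se)^{1/2}+\mathsf a\,(c_1\se)^{1/2}.
\]
Since $c_0\le c_1$ and $\eps\le c_1$, the second bound in \eqref{eq:pa} follows. Next apply Lemma~\ref{lem:ibp} with $Y=Za(h_p)$. By \eqref{eq:shift}, $\|Y^*\Omega\|\le\|a(h_p)\Omega\|+C\sqrt\eps$, and we obtain \eqref{eq:pb}. Finally, $\int_{|p|>N}c_0c_1\le C\varsigma^2$ because $d\le3$, and $c_1\le\varsigma^2$ for $|p|>N$.
\end{proof}

Take $p=0$ in \eqref{eq:pc}. If $\phi(\cdot+z)$ lies in a bounded subset of $\Sw$, we get the first of the bounds
\begin{equation}\label{eq:rhoS}
\|\trho(\phi)\Omega\|^2\le r*S(z),\qquad r*n(z)\le C\big(\brho+(r*S(z))^{1/2}\big).
\end{equation}
The second follows from the first with $\phi=w_z$, because every $r$ is dominated by $r'*w_0$ for another such function $r'$.

\subsection{Uniform estimates for the quantum KMS states}

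\begin{proposition}\label{prop:apriori}
There are $\delta,\eps_0,C>0$ such that, for $\eps\le\eps_0$, every tempered KMS state satisfies
\[
E(z)+S(z)+R(z)\le C\jb z^{2m_0}\qquad\text{for all }z\in\R^d .
\]
\end{proposition}

We shall use the following iteration twice. Let $\|r\|_1\le\frac12$. Then $r^{*j}*\jb\cdot^m\le C_m2^{-j}(j+1)^{m+1}\jb\cdot^m$. Hence, for a polynomially bounded function $\mathcal Y\ge0$,
\begin{equation}\label{eq:iter}
\mathcal Y\le r*\mathcal Y+b\jb\cdot^m\quad\Longrightarrow\quad\mathcal Y\le Cb\jb\cdot^m,
\end{equation}
where $C$ depends only on $r$ and $m$.

\begin{proof}
\emph{Step 1: positivity of the left-hand side of \eqref{eq:identity}.}
Write $f=f_{z,p}$, $m=\Gamma_s^{1/2}$, $\tau=(1-s)\eps$, and $y(z)=|mf_{z,p}|_s^2$. We have $m^2=\Gamma_1e^{-\tau T}$, and all derivatives of $\log\Gamma_1$ of positive order are bounded uniformly in $\eps$.

Suppose that $\tau|p|\le1$. Then Lemma~\ref{lem:symbol} applies to $m^{\pm1}$, with $b=m(p)^{\pm1}$ and the seminorm $|m\,\cdot|_s$. It gives
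\[
f=m(p)^{-1}(mf+\xi_-),\qquad m^2f=m(p)(mf+\xi_+),\qquad|\xi_\pm|_s^2\le\delta^2r_\delta*y .
\]
Consequently
\[
\Real\Pi_s(f,\Gamma_sf)\ge\tfrac12y-C_0\delta^2r_\delta*y .
\]

Suppose that $\tau|p|>1$. Then $|p|>1/\eps$ and $\tau|p|^2>|p|$. So $m$, $m^2$ and all their derivatives are $O(e^{-|p|/4})$ on $B(p,2)$. Lemma~\ref{lem:symbol} now gives
\[
y+|\Pi_s(f,\Gamma_sf)|\le Ce^{-|p|/4}\big(|f|_s^2+r*|f_{\cdot,p}|_s^2\big).
\]

By \eqref{eq:crude}, \eqref{eq:D} and the inequality $|\omega(a^*(y)a(x))|^2\le n(x)n(y)$,
\begin{equation}\label{eq:crude2}
\int|f_{z,p}|_s^2\,\dd\mathfrak m\le C\jb p^4\big(\jb z^{m_0}+\brho+r*n(z)\big).
\end{equation}
Let $I(z,p)$ be the real part of the right-hand side of \eqref{eq:identity} for $f=f_{z,p}$. Integrating over $s$ gives
\begin{equation}\label{eq:step1}
\tfrac12E(z,p)\le I(z,p)+C_0\delta^2r_\delta*E(\cdot,p)+C\eps\,e^{-|p|/8}\big(\jb z^{m_0}+r*n\big).
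\end{equation}

\emph{Step 2: integration over $p$.}
We integrate \eqref{eq:step1} against $e^{-\sigma|p|^2}\db p$, where $0<\sigma\le1$. This replaces the delta function in \eqref{eq:frame} by a heat kernel. In the quartic term of $I$, the semigroup $e^{\sigma\Delta}$ then acts on $x\mapsto\chi_z(x)a(y)a(x)\Omega$, in the space $L^2$ with weight $1+|V(x-y)|$. We have $e^{\sigma\Delta}(1+|V|)\le C(1+|V|)$. Indeed, $V$ is either bounded or comparable near the origin to $|x|^{\alpha-d}$ or $\log(1/|x|)$. So the semigroup is uniformly bounded on this space and tends strongly to the identity. The other terms of $I$ are quadratic and need only the unweighted statement.

Thus, at fixed $\eps$, the integral $\int e^{-\sigma|p|^2}I(z,p)\,\db p$ is polynomially bounded uniformly in $\sigma$. By \eqref{eq:D} and \eqref{eq:frame}, it converges as $\sigma\to0$ to
\[
I(z)=-\omega(\trho(w_zU_\eps))+\mathcal X(z)-\mathcal V(z),
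\]
where
\begin{align*}
\mathcal X(z)&=\Real\iint w_z(x)\,(VG)(x-y)\,\omega(a^*(y)a(x))\,\dd x\,\dd y,\\
\mathcal V(z)&=\iint w_z(x)V(x-y)\big(n_2(x,y)-\brho\,n(x)-\brho\,n(y)+\brho^2\big)\,\dd x\,\dd y .
\end{align*}
The function $\int e^{-\sigma|p|^2}E(z,p)\,\db p$ is polynomially bounded, by Lemma~\ref{lem:symbol} and \eqref{eq:crude2}. For small $\delta$, \eqref{eq:iter} makes this bound uniform in $\sigma$. Hence $E(z)$ is polynomially bounded, and
\begin{equation}\label{eq:step2}
\tfrac12E\le I+C_0\delta^2r_\delta*E+C\eps\big(\jb z^{m_0}+r*n\big).
\end{equation}
The functions $S$ and $R$ are polynomially bounded by temperedness.

\emph{Step 3: the interaction energy.}
For a potential $V'$ with $|\hat V'|\le\hat V_1$ put
\[
\mathcal E[V'](z)=\Real\int\jb{\trho(f_{z,p})\Omega,\trho(V'*f_{z,p})\Omega}\,\db p .
\]
By \eqref{eq:frame} and the commutation relations, the part of $\mathcal V$ coming from $V_1$ equals $\mathcal E[V_1]-\eps V_1(0)\int w_zn$. The part coming from $V_2$ is at least $R-\brho\,\upsilon\,r*n$. Lemma~\ref{lem:symbol} with $m=\hat V_\flat$ gives
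\[
\mathcal E[V_\flat]\ge\tfrac12S-C_0\delta^2r_\delta*S .
\]
Using \eqref{eq:split} and \eqref{eq:rhoS}, we obtain
\begin{equation}\label{eq:step3}
\mathcal V\ge\tfrac12S+R+\mathcal E[V_1-V_\flat]-C_0\delta^2r_\delta*S-C\big(1+(r*S)^{1/2}\big).
\end{equation}

\emph{Step 4: the exchange term.}
Let $M$ be the Fourier transform of $VG$. It is bounded, together with all its derivatives, because $\Gamma_0\le T^{-1}$ and $\alpha>d-2$. With $f=f_{z,p}$, formula \eqref{eq:frame} gives
\[
\mathcal X(z)-\int VG^2=\Real\int\big(\omega(a^*(Mf)a(f))-\jb{f,\Gamma_0Mf}\big)\,\db p .
\]
By \eqref{eq:pb} with $Z=1$, and \eqref{eq:tail}, the region $|p|>N$ contributes at most $C+\varsigma^2r*E$.

By Lemma~\ref{lem:symbol}, the region $|p|\le N$ contributes at most $C_N+C\mathsf n+r*\mathsf n$, where $\mathsf n(z)=\int_{|p|\le N}\|a(f_{z,p})\Omega\|^2\db p$. Now
\[
\int\big(\|a(f)\Omega\|^2-\jb{f,\Gamma_0f}\big)\,\db p=\omega(\trho(w_z)).
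\]
So the same tail bound and \eqref{eq:rhoS} give $\mathsf n\le C_N+(r*S)^{1/2}+\varsigma^2r*E$. Altogether, with $r$ independent of $N$,
\begin{equation}\label{eq:step4}
\mathcal X\le\int VG^2+C_N+(r*S)^{1/2}+\varsigma^2r*E .
\end{equation}

\emph{Step 5: conclusion.}
We claim that
\begin{equation}\label{eq:Y}
\int VG^2-\mathcal E[V_1-V_\flat]\le C+(r*E)^{1/4}+C_0\delta\,(S+r_\delta*S).
\end{equation}
Outside the Yukawa case we have $V_1=V_\flat$. The claim then follows from $\iint|\hat V(p-q)|\jb p^{-2}\jb q^{-2}\dd p\,\dd q<\infty$. The Yukawa case is proved in Appendix~\ref{app:Y}.

By \eqref{eq:rhoS}, $|\omega(\trho(w_zU_\eps))|\le\jb z^{m_0}(r*S)^{1/2}$. Put $\mathcal Y=E+S+R$ and combine \eqref{eq:step2}--\eqref{eq:Y}. This gives
\[
(\tfrac12-C_0\delta)\,\mathcal Y\le(C_0\delta\,r_\delta+\varsigma^2r)*\mathcal Y+C_N\jb z^{m_0}\big(1+(r*\mathcal Y)^{1/2}\big).
\]
Choose $\delta$ small, then $N$ large and $\eps_0$ small, and apply Young's inequality to the last term. We get $\mathcal Y\le r*\mathcal Y+C\jb z^{2m_0}$ with $\|r\|_1\le\frac12$. Now \eqref{eq:iter} applies.
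\end{proof}

From now on $\delta$ is fixed, $\eps\le\eps_0$, and packet families are taken at $z=0$. Then $\|\se\|_1\le C$. The maps
\begin{equation}\label{eq:equi}
g\mapsto a(g)\Omega,\qquad g\mapsto\trho(g)\Omega,\qquad g\mapsto\eta\Gamma_j^{1/2}g
\end{equation}
are continuous from $\Sw$ to $\mathcal K$, uniformly in $\eps$ and in the state. For each cube $\Lambda$, \eqref{eq:rhoS} gives
\begin{equation}\label{eq:nloc}
\int_\Lambda n\le C\brho,\qquad\iint_{\Lambda\times\Lambda}n_2\le C\brho^2 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $\ell_\eps=\eps\brho\,(1+V_1(0))^{1/2}$. By \eqref{eq:split}, $\ell_\eps\le C(\eps\brho)^{1/2}\to0$.

\begin{proposition}[First-order reduction]\label{prop:A}
For $f,g\in\De$,
\[
\Big|\omega_\eps(W(f)F(g))-\frac\ii{\sqrt2}\jb{g,f}\,\omega_\eps(W(f))\Big|\le C\ell_\eps .
\]
\end{proposition}

Fix a sequence $\eps\to0$ that generates a Wigner measure $\nu$. For bounded vectors $\xi_\eps\in\mathcal K_\eps$ and $\xi\in L^2(\nu)$, we write $\xi_\eps\rightharpoonup\xi$ if $\jb{W(f)\Omega,\xi_\eps}\to\nu(\bar e_f\xi)$ for all $f\in\Sw$. By the Weyl relations,
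\[
\Big\|\sum_jb_jW(f_j)\Omega\Big\|\longrightarrow\Big\|\sum_jb_je_{f_j}\Big\|_{L^2(\nu)} .
\]
The $e_f$ span a dense subspace of $L^2(\nu)$. So if all the scalar products $\jb{W(f)\Omega,\xi_\eps}$ converge, then the limit $\xi$ exists, and $\|\xi\|\le\liminf\|\xi_\eps\|$.

\begin{proposition}[Fields and renormalized density]\label{prop:B}
The measure $\nu$ satisfies admissibility condition {\rm(1)}. For $g,\phi\in\Sw$ we have $a(g)\Omega\rightharpoonup u(g)$ and $\trho(\phi)\Omega\rightharpoonup\Theta(\phi)$. If $\xi_\eps\rightharpoonup\xi$, then
\begin{equation}\label{eq:product}
\jb{\xi_\eps,W(f)a(g)\Omega}\to\nu\big(\bar\xi\,e_f\,u(g)\big).
\end{equation}
\end{proposition}

\begin{proposition}[The nonlinear term]\label{prop:C}
The measure $\nu$ satisfies admissibility condition {\rm(2)}. For $f,g\in\De$ we have $\omega_\eps(W(f)F(g))\to\nu(e_f\jb{g,X})$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
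Part (i) is proved in Appendix~\ref{app:exist}. By \eqref{eq:equi} and the Weyl relations, the functions $f\mapsto\omega_\eps(W(f))$ are equicontinuous on $\Sw$. Along a subsequence they converge to a continuous positive definite function. Minlos' theorem then gives (ii). Propositions~\ref{prop:A} and~\ref{prop:C} give \eqref{eq:ckms}. Admissibility and the remaining limits in (iii) are contained in Propositions~\ref{prop:B} and~\ref{prop:C}.
\end{proof}

\section{Semiclassical analysis}\label{sec:semi}

For $g\in\Sw$ we now write $g_p=e^{\ii p\cdot x}g$.

\subsection{First-order reduction}
\begin{proof}[Proof of Proposition~\ref{prop:A}]
Apply \eqref{eq:first} with $A=W(f)^*$ and $A'=a(g)$. Since $[a(g),W(f)]=\frac{\ii\eps}{\sqrt2}\jb{g,f}W(f)$, it suffices to show that $\mathcal D(A)$ and $\mathcal D(A')$ are $O(\eps\ell_\eps)$. For $A'$ this follows from \eqref{eq:Da} and \eqref{eq:rhoS}.

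The quantity $\mathcal D(A)$ is twice the expectation of the terms of order two and four in $f$ in $W(f)^*HW(f)-H$. These terms are $O(\eps^2\brho)$, except those containing $a(x)a(y)$ or its adjoint. The latter are bounded by
\[
C\eps^2\iint|f(x)f(y)V(x-y)|\,n_2(x,y)^{1/2}\,\dd x\,\dd y\le C\eps^2\big(\|V_1\|_2\,\brho+1\big).
\]
Here we used \eqref{eq:nloc} for $V_1$ and the bound on $R$ for $V_2$. Finally $\|V_1\|_2^2\le CV_1(0)$.
\end{proof}

\subsection{Fields and renormalized density}
\begin{proof}[Proof of Proposition~\ref{prop:B}]
\emph{Step 1: removal of high momenta.}
Let $W=W(f)$. We have
\[
\eps^{-1}[Wa(h),a^*(k)]=\jb{h,k}W+\tfrac\ii{\sqrt2}\jb{f,k}\,Wa(h),
\]
and $\jb{f,\Gamma_0g_p}$ decays rapidly in $p$. Therefore \eqref{eq:pa}, \eqref{eq:pb} and \eqref{eq:tail} show that
\[
\Xi(p)=\omega(a^*(g_p)Wa(h_p))-\jb{h_p,\Gamma_0g_p}\,\omega(W)\qquad\text{satisfies}\qquad\int_{|p|>N}|\Xi|\,\dd p\le C\varsigma .
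\]
This holds for arbitrary packet families. By Plancherel's theorem and \eqref{eq:shift}, $\int\Xi\,\db p=\omega(W\trho(g\bar h))+O(\eps)$. Hence
\begin{equation}\label{eq:trunc}
\omega(W\trho(g\bar h))=\int_{|p|\le N}\Xi(p)\,\db p+O(\varsigma),
\end{equation}
uniformly for $f$ in bounded subsets of $\Sw$.

\emph{Step 2: uniform integrability.}
Take $g=h$. Apply \eqref{eq:trunc} to the three terms of $|W(tf)-1|^2=2-W(tf)-W(-tf)$, where $|t|\le1$. By \eqref{eq:equi}, $\|(W(tf)-1)\Omega\|\le C|t|$ and $\|\trho(|g|^2)\Omega\|\le C$. We obtain
\[
\int_{|p|\le N}\|(W(tf)-1)a(g_p)\Omega\|^2\,\db p\le C_N|t|+C\varsigma .
\]
Here $N$ is arbitrary, and $\|a(g_p-g)\Omega\|\le C|p|$ for $|p|\le1$. It follows that $\|(W(tf)-1)a(g)\Omega\|\to0$ as $(t,\eps)\to0$. The same holds with $a^*(g)$, since the squared norms differ by $O(\eps)$. Consequently
\[
\frac{W(tg)-1}{\ii t}\,\Omega-\Phi(g)\Omega=\frac1t\int_0^t(W(t'g)-1)\Phi(g)\Omega\,\dd t'\longrightarrow0\qquad\text{as }(t,\eps)\to0 .
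\]
In particular $(e_{tg}-1)/(\ii t)$ is bounded in $L^2(\nu)$, and it converges there to $\sqrt2\Real u(g)$. Since $\sqrt2\,a(g)=\Phi(g)+\ii\Phi(\ii g)$, this proves \eqref{eq:product} and $a(g)\Omega\rightharpoonup u(g)$.

\emph{Step 3: the weak limit of the density.}
Every $\phi\in\De$ is a product $g\bar h$ with $g,h\in\De$. By \eqref{eq:trunc} and Step~2, $\trho(\phi)\Omega$ has a weak limit $\Theta(\phi)$, and
\[
\nu(e_f\Theta(\phi))=\int\nu\Big(e_f\big(\overline{u(g_p)}\,u(h_p)-\jb{h_p,T^{-1}g_p}\big)\Big)\,\db p .
\]
By \eqref{eq:equi}, the map $\Theta$ and the weak convergence extend to $\phi\in\Sw$. Replacing $g_p,h_p$ in the last integral by $\theta_Ng_p,\theta_Nh_p$ gives $\nu(e_f\int\phi\,\Theta_N)$. These are packet families uniformly in $N$, so the tail bound of Step~1 applies to them. Therefore $\nu(e_f\int\phi\,\Theta_N)\to\nu(e_f\Theta(\phi))$. It remains to show that $\int\phi\,\Theta_N$ is a Cauchy sequence in $L^1(\nu)$.

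\emph{Step 4: strong convergence.}
Let $\partial_k$ be the holomorphic derivative in the direction $k$, so that $\partial_ke_f=\frac\ii{\sqrt2}\jb{f,k}e_f$. Take a linear combination of Weyl operators in Lemma~\ref{lem:ibp} and let $\eps\to0$. We obtain a continuous linear map $\zeta:\Sw\to L^2(\nu)$ such that
\begin{equation}\label{eq:cibp}
\nu\big(\overline{u(g)}\,Y\big)=\nu(\partial_{T^{-1}g}Y)+\nu(Y\zeta(g))
\end{equation}
for all trigonometric polynomials $Y$. The function $\se_0=\liminf_\eps\se$ is integrable by Fatou's lemma. By \eqref{eq:pa}, every packet family satisfies
\begin{equation}\label{eq:cbounds}
\|\zeta(g_p)\|_{L^2(\nu)}^2\le C\jb p^{-2}\se_0(p),\qquad\|u(g_p)\|_{L^2(\nu)}^2\le C\jb p^{-2}(1+\se_0(p)).
\end{equation}

Let $\phi$ be real, and put $x=\int\phi\,(\Theta_N-\Theta_{N'})$. For $\sigma>0$ let $\Upsilon(x)=x/(x^2+\sigma^2)^{1/2}$. Identity \eqref{eq:cibp} extends to smooth cylindrical functions. It then extends to $Y=\Upsilon(x)\,u(\theta_Nh_p)$, by approximating the Schwartz kernel of the quadratic form $x$ by kernels of finite rank. We apply it to this $Y$ with the test function $\theta_Ng_p$, integrate over $p$, and subtract the same formula for $N'$. This gives
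\begin{align*}
\nu(x\Upsilon(x))={}&\nu\Big(\Upsilon'(x)\,\big\|T^{-1/2}(\theta_N\phi\,\theta_N-\theta_{N'}\phi\,\theta_{N'})u\big\|^2\Big)\\
&+\int\nu\Big(\Upsilon(x)\big(u(\theta_Nh_p)\zeta(\theta_Ng_p)-u(\theta_{N'}h_p)\zeta(\theta_{N'}g_p)\big)\Big)\,\db p .
\end{align*}
The Fourier transform of $\theta_N\phi\,\theta_Nu$ at $p$ is $\theta(p/N)\,u(\theta_N\phi_p)$. Also $|\Upsilon|\le1$ and $|\Upsilon'|\le1/\sigma$. By \eqref{eq:cbounds} and dominated convergence in $p$, both terms tend to zero as $N,N'\to\infty$. Since $x\Upsilon(x)\ge|x|-\sigma$ and $\sigma$ is arbitrary, $\nu(|x|)\to0$.
\end{proof}

\subsection{The nonlinear term}
\begin{proof}[Proof of Proposition~\ref{prop:C}]
Since $U_\eps g\to Ug$ in $\Sw$, the linear part of $F(g)$ converges by Proposition~\ref{prop:B}. Let $W=W(f)$. Put $V'=V_1$ in case (b), and $V'=V$ otherwise.

In case (b), the contribution of $V_2$ to $\omega(WB(g))$ is at most
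\begin{equation}\label{eq:V2}
\Big(\iint|g(x)|V_2(x-y)n_2(x,y)\Big)^{1/2}\Big(\iint|g(x)|V_2(x-y)\|a(y)W^*\Omega\|^2\Big)^{1/2}+C\brho\,\upsilon .
\end{equation}
By Proposition~\ref{prop:apriori} this is $O((\brho\,\upsilon)^{1/2})$, which tends to zero.

The contribution of $V'$ is
\[
\int\bar g(x)\,\jb{\trho(V'(x-\cdot))W^*\Omega,\,a(x)\Omega}\,\dd x .
\]
By \eqref{eq:shift} and \eqref{eq:nloc}, commuting $W^*$ through $\trho$ costs at most $C\eps\brho\,\|V'\|_2\le C\ell_\eps$. Choose a real $h\in\De$ equal to $1$ on the support of $g$. By Plancherel's theorem, what remains equals
\begin{equation}\label{eq:cubic}
\int\jb{\trho(\overline{V'*h_p})\Omega,\,Wa(g_p)\Omega}\,\db p .
\end{equation}

Let $\kappa=\frac34$ in the Yukawa case, $\kappa=0$ in case (c), and $\kappa=\alpha/2$ otherwise. Then $2\kappa>d-2$, and we claim that
\begin{equation}\label{eq:Ubound}
\int\jb p^{2\kappa}\,\|\trho(V'*h_p)\Omega\|^2\,\dd p\le C .
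\end{equation}
In cases (a) and (b), $\hat V_1(p)^{-1}V_1*h_p$ is a packet family and $\jb p^{2\kappa}\hat V_1^2\le C\hat V_\flat$. So \eqref{eq:Ubound} follows from \eqref{eq:pc}. In case (c), the integral is a multiple of $\int h(x)^2\|\trho(V(x-\cdot))\Omega\|^2\dd x$. This is bounded by \eqref{eq:rhoS}, because $\brho\le C$ and $0\le V\le r*w_0$.

By \eqref{eq:pa},
\[
\int_{|p|>N}\jb p^{-2\kappa}\|a(g_p)\Omega\|^2\,\dd p\le C\big(N^{d-2-2\kappa}+N^{-2}+\eps\big).
\]
So the region $|p|>N$ in \eqref{eq:cubic} is negligible for large $N$ and small $\eps$. For fixed $p$ we have $V'*h_p\to V*h_p$ in $\Sw$. By \eqref{eq:product}, the integrand of \eqref{eq:cubic} converges to $\nu(e_f\,\Theta(V*h_p)\,u(g_p))$, boundedly on $|p|\le N$.

Fatou's lemma and the last two displayed bounds give admissibility condition (2). The limit of \eqref{eq:cubic} is then $\nu(e_f\jb{g,(V*\Theta)u})$.
\end{proof}

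\appendix

\section{The Yukawa case}\label{app:Y}

We prove \eqref{eq:Y} for $d=3$ and $\hat V=T^{-1}$; the factor $\lambda$ affects only the constants. Here $\int VG^2$ diverges logarithmically. It has to be cancelled by density fluctuations at small scales.

Inserting $(t+T)^{-2}=\int_0^\infty\tau e^{-\tau(t+T)}\dd\tau$ gives
\[
\hat V_1-\hat V_\flat=\int_0^\infty\mu(\tau)e^{-\tau T}\,\dd\tau,\qquad0\le\mu(\tau)\le\min(1,\tau/\eps).
\]
Let $k_\tau$ be the kernel of $e^{-\tau T/2}$, and let $X_\tau(x)=\trho(k_\tau(x-\cdot))$. By Step~2 of the proof of Proposition~\ref{prop:apriori}, $\eta\chi_z$ is a Hilbert--Schmidt operator. Hence $\eta f=\int f(x)\eta(x)\,\dd x$, with $\int w_z\|\eta(x)\|^2\dd x\le E(z)$.

\begin{lemma}\label{lem:Y}
For $\eps\le\tau\le1$,
\[
\|X_\tau(x)\Omega\|^2\ge\int(k_\tau*k_\tau)\,G^2-\frac C\tau\,\mathfrak F^{1/4},\qquad\mathfrak F=\int\Big\langle\frac{x'-x}{\sqrt\tau}\Big\rangle^{-1/2}r(x'-x)\,\|\eta(x')\|^2\,\dd x' .
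\]
\end{lemma}

\begin{proof}
Pass to the field $\tau^{1/4}a(x+\sqrt\tau\,y)$. This replaces $\eps$ by $\eps/\tau\le1$ and $T$ by $\tau-\Delta$, and it composes $\eta$ with a unitary dilation. In this proof $\eps,\Gamma_j,G,\brho,c_j,\eta$ denote the rescaled objects. Thus $\eps\brho\le C$, $G(y)\le C/|y|$, and $\mathfrak F=\int\jb y^{-1/2}r(\sqrt\tau y)\|\eta(y)\|^2\dd y$. We have $X:=\sqrt\tau X_\tau(x)=\trho(\phi)$, where $\phi$ is $e^{-\tau/2}$ times a fixed Gaussian. Put
\[
\sigma^2=\iint\phi(y)G(y-y')^2\phi(y')\,\dd y\,\dd y'+\eps\brho\int\phi^2\le C .
\]
It suffices to prove $\omega(X^2)\ge\sigma^2-C\mathfrak F^{1/4}$. We may assume that $\mathfrak F\le1$ and $\omega(X^2)\le\sigma^2$.

We first check that \eqref{eq:pa} and \eqref{eq:pb} hold in the new variables, with a function $\se$ such that $\|\se\|_1\le C\mathfrak F$. Only the behaviour of $\Gamma_j$ near $q=0$ has changed. With $\vartheta$ as in Lemma~\ref{lem:symbol}, the symbols $(1-\vartheta)\Gamma_j^{1/2}$ are treated as before. The symbol $\vartheta\Gamma_j^{1/2}$ is $(\tau+|q|^2)^{-1/2}$ times an element of a bounded subset of $\De$. The kernel of $(\tau-\Delta)^{-1/2}$ is $O(|y|^{-2}e^{-\sqrt\tau|y|/2})$. So every packet family satisfies
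\[
|(\vartheta\Gamma_j^{1/2}g_p)(y)|\le r(p)\,\jb y^{-2}\,r(\sqrt\tau y).
\]
Since $\jb y^{-7/2}$ is integrable, $\|\eta\vartheta\Gamma_j^{1/2}g_p\|^2\le r(p)\mathfrak F$. Since $|q|^{-2}$ is locally integrable, $\jb{g_p,\Gamma_0g_p}\le Cc_0(p)$. The proof of Lemma~\ref{lem:packet} now goes through.

For $0<t\le1$ let $Z=e^{\ii tX}\in\mathcal M$, $\varphi=e^{\ii t\eps\phi}$ and $v=(\varphi-1)/\eps$. Then $Za^*(k)=a^*(\varphi k)Z$. Hence $Y=Za(h_p)$ satisfies \eqref{eq:tomita}, with $\|Y^*\Omega\|=\|a^*(\varphi h_p)\Omega\|$. So \eqref{eq:pb} holds for this $Z$ as well. With $\gamma(h,g)=\omega(a^*(g)Za(h))$, it reads
\[
\gamma(h_p,g_p)=\jb{h_p,\Gamma_0g_p}\,\omega(Z)+\gamma(h_p,v\Gamma_0g_p)+O(\mathsf b).
\]
The function $v/t$ is bounded in $\Sw$, so $v\Gamma_0g_p$ is $t\,c_0(p)$ times a packet family. We apply the formula once more to the second term. The new remainder $\gamma(h_p,v\Gamma_0v\Gamma_0g_p)$ is $O(t^2c_0^2(c_0+c_1\se))$ by \eqref{eq:pa}.

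Take $h=\sqrt\phi$ and $g=\varphi\sqrt\phi$, and integrate over $p$. Since $\int\gamma(h_p,g_p)\,\db p=\omega(ZX)+\omega(Z)\brho\int\phi$, we get
\begin{align*}
\omega(ZX)&=\omega(Z)\Big(\brho\int\phi(\varphi-1)+\iint(\phi\varphi)(y)\,G(y-y')^2\,v(y')\Big)+O(t^2+\mathfrak F^{1/2})\\
&=\ii t\sigma^2\omega(Z)+O(t^2+\mathfrak F^{1/2}).
\end{align*}
Taking imaginary parts,
\[
t\,\omega(X^2)\ge\omega(X\sin tX)\ge t\sigma^2\big(1-\tfrac12t^2\omega(X^2)\big)-C(t^2+\mathfrak F^{1/2}).
\]
Choose $t=\mathfrak F^{1/4}$, or let $t\to0$ if $\mathfrak F=0$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Y}]
Let $m=e^{-\tau T/2}$. Lemma~\ref{lem:symbol} applies to $m$ and $m^2$, with $b=\jb p^{-1}e^{-\tau T(p)/40}$. Put $f=f_{z,p}$ and $y(z)=\|\trho(f_{z,p})\Omega\|^2$. Then
\[
\big|\Real\jb{\trho(f)\Omega,\trho(m^2f)\Omega}-\|\trho(mf)\Omega\|^2\big|\le C_0\delta\,b\,(y+r_\delta*y).
\]
Moreover $\int\mu(\tau)\,b\,\dd\tau\le C_0\jb p^{-1}\hat V_1\le C_0\hat V_\flat$. By Plancherel's theorem,
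\[
\mathcal E[V_1-V_\flat](z)\ge\int_\eps^1\mu(\tau)\int w_z(x)\|X_\tau(x)\Omega\|^2\,\dd x\,\dd\tau-C_0\delta\,(S+r_\delta*S).
\]
We insert Lemma~\ref{lem:Y}. Since $\int w_z\,\mathfrak F\,\dd x\le\tau^{1/4}r*E(z)$, Jensen's inequality bounds the total error by $(r*E)^{1/4}\int_0^1\tau^{-15/16}\dd\tau$.

The main term is $\int_\eps^1\mu(\tau)\int(k_\tau*k_\tau)G^2\,\dd\tau$. It differs from $\int VG^2$ by a bounded amount. Indeed, $V_2$ and the scales $\tau<\eps$ contribute at most $C\eps\brho^2\le C$. The potential $V_\flat$ and the scales $\tau>1$ have symbols $O(\jb p^{-5/2})$, so their contribution is bounded too.
\end{proof}

\section{Existence of KMS states}\label{app:exist}

\emph{Confining potentials.}
Suppose that $U_\eps\ge C^{-1}|x|^2-C$. In this paragraph constants may depend on $\eps$. Since $\hat V_1\ge C^{-1}\jb p^{-k}$, the interaction is bounded below by $C_\Lambda^{-1}\mathcal N_\Lambda^2-C\mathcal N$ for each cube $\Lambda$, where $\mathcal N_\Lambda=\int_\Lambda a^*a$ and $\mathcal N=\mathcal N_{\R^d}$. Hence
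\[
H\ge\int a^*(x)\big(T+C^{-1}|x|^2\big)a(x)\,\dd x-C .
\]
So $e^{-H}$ is trace class, and the Gibbs state is tempered. On Hilbert--Schmidt operators, its modular Hamiltonian is $K=[H,\cdot]$. The elements of $\We$ preserve the form domain of $H$, so \eqref{eq:qkms} holds with equality. The same argument applies on the torus.

\emph{General potentials.}
Fix $\eps\le\eps_0$ and an integer $k>m_0$. Let $\omega_j$ be the Gibbs state of the Hamiltonian $H_j$ with external potential $U_\eps+|x/j|^{2k}$. Proposition~\ref{prop:apriori} holds uniformly in $j$, with $m_0$ replaced by $2k$. So the $\omega_j$ are uniformly tempered. From here on constants may depend on $\eps$, but not on $j$.

Let $|p|\ge1$, $s=1-1/|p|$ and $f=f_{z,p}$. Integrate the derivative used for \eqref{eq:eta} over $[s,1]$. This gives
\[
\|a(\Gamma_1^{1/2}f)\Omega\|\le\|e^{-sK/2}\psi\Gamma_s^{1/2}f\|+|p|^{-1/2}E(z,p)^{1/2}.
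\]
We have $e^{-sK}\le1+e^{-K}$, and the symbol $\Gamma_s^{1/2}$ and its derivatives are $O(e^{-\eps|p|/4})$ near $p$. So the square of the first term is $O(e^{-\eps|p|/2}(1+r*n))$. By Lemma~\ref{lem:symbol} for $\Gamma_1^{-1/2}$, the integral $\int\jb p\,\|a(f_{z,p})\Omega\|^2\dd p$ is polynomially bounded in $z$.

Thus $x\mapsto a(x)\Omega$ is bounded in $H^{1/2}(\Lambda;\mathcal K)$ for every cube $\Lambda$. The second quantization of the form $\|\cdot\|^2_{H^{1/2}(\Lambda)}$ has compact resolvent. So a subsequence of $(\omega_j)$ converges locally in trace norm to a locally normal state $\omega$. This state is tempered by Fatou's lemma.

For $A\in\We$ we claim that $\omega_j(A^*[H_j,A])\to\omega(A^*[H,A])$. The part of $V$ where $|V|>L$ or $|x|>L$ contributes $o(1)$ as $L\to\infty$, uniformly in $j$, by the Cauchy--Schwarz inequality as in \eqref{eq:V2}. The remaining terms are local and of degree at most three in the fields. They converge because $\omega_j(\mathcal N_\Lambda^2)$ is bounded.

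For any state $\omega'$ and $A\in\We$, define
\[
\Sigma_{\omega'}(A)=\int_0^\infty\Big(\sup_{Y\in\We}\big[2\Real\omega'(Y^*A)-t\,\omega'(Y^*Y)-\omega'(YY^*)\big]-\frac{\omega'(A^*A)}{1+t}\Big)\dd t .
\]
If the GNS vector is separating, then $\We\Omega$ is a core for $e^{-K/2}$. The supremum then equals $\jb{A\Omega,(t+e^{-K})^{-1}A\Omega}$, so that $\Sigma_{\omega'}(A)=\jb{A\Omega,KA\Omega}$. In general, taking for $Y$ a multiple of $A$ bounds the integrand below by $-\|A\|^2(1+t)^{-2}$. Fatou's lemma therefore gives
\[
\Sigma_\omega(A)\le\liminf_j\Sigma_{\omega_j}(A)=\omega(A^*[H,A])<\infty .
\]

It remains to show that $\Omega$ is separating. Let $Z\in\mathcal M$ with $Z^*\Omega=0$, and suppose that $Z\Omega\ne0$. Approximating multiples of $Z$ by elements $Y\in\We$ shows that the supremum is at least $|\jb{Z\Omega,A\Omega}|^2/(t\|Z\Omega\|^2)$. This is integrable at $t=0$ only if $\jb{Z\Omega,A\Omega}=0$. Since $A\in\We$ is arbitrary, we have a contradiction, so $Z\Omega=0$. The same applies to $ZZ'$ for every $Z'\in\mathcal M$. Hence $Z=0$, and Theorem~\ref{thm:main}(i) is proved.

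\section{The torus}\label{app:torus}

Extend the field $a(x)$ periodically to $\R^d$. For $f\in\Sw$, $a(f)$ is then the annihilation operator of the periodization $f^{\rm per}$. Translations and Fourier multipliers commute with periodization. So Sections~\ref{sec:QKMS}--\ref{sec:semi} and Appendix~\ref{app:Y} apply, with the following changes.

Scalar products arising from commutators become $\jb{f^{\rm per},g^{\rm per}}_{L^2(\mathbb T^d)}$. Accordingly $G$ and $V_1(0)$ become $G^{\rm per}$ and $V_1^{\rm per}(0)$, and $\brho=G^{\rm per}(0)$. Integrals of $\Gamma_0$ or $T^{-1}$ over momenta become sums over $\mathbb Z^d$, which obey the same bounds. The function $\se$ is a convolution with $r$ in the variable $p$. So $\se$ and $\se_0$ are also summable over $\mathbb Z^d$, as needed in Step~4 of the proof of Proposition~\ref{prop:B}. In Lemma~\ref{lem:Y} we take $\varphi=e^{\ii t\eps\phi^{\rm per}}$. Then $v\,(\Gamma_0g_p)^{\rm per}$ is the periodization of $(v\phi/\phi^{\rm per})(\Gamma_0g_p)^{\rm per}$, which is again $t\,c_0(p)$ times a packet family.

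\begin{proof}[Proof of Corollary~\ref{cor:torus}]
By the above, Wigner measures exist along subsequences. Each such measure $\nu$ satisfies \eqref{eq:ckms} and \eqref{eq:cibp}. Take $g\in\De$ with $g^{\rm per}=1$, so that $g_k^{\rm per}=e^{\ii k\cdot x}$ for $k\in\mathbb Z^d$. By \eqref{eq:cbounds},
\[
\sum_k\jb k^2\|\zeta(g_k)\|_{L^2(\nu)}^2<\infty .
\]
By \eqref{eq:cibp}, this sum bounds, up to a constant, the Fisher information of each finite-dimensional Fourier marginal of $\nu$ relative to that of $\mu_0$. The Gaussian logarithmic Sobolev inequality \cite{Gross} bounds relative entropy by relative Fisher information, with a constant independent of the dimension. So the densities of the marginals form a uniformly integrable martingale, and $\nu\ll\mu_0$. In particular, $\Theta$ agrees $\nu$-almost surely with the usual Wick square under $\mu_0$.

Write $u=v+u'$, where $v$ contains the modes $|k|\le N$. For $\mu_0$-almost every $u'$, the Wick square of $v+u'$ is that of $u'$ plus $2\Real(\bar vu')+|v|^2$. Hence
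\[
\mathsf P(v)=\jb{v,Tv}+\mathfrak h_I(v+u')
\]
is a polynomial in $v$, and $\partial_{\bar v}\mathsf P$ is the projection of $X(u)$ onto these modes. By \eqref{eq:ckms} and its complex conjugate, $e^{\mathsf P}$ times the conditional law of $v$ given $u'$ has zero distributional gradient. That law is therefore proportional to $e^{-\mathsf P(v)}\dd v$.

It follows that $e^{\mathfrak h_I}\,\dd\nu/\dd\mu_0$ does not depend on $v$, for any $N$. By Kolmogorov's zero--one law it is constant. Thus $\nu$ is unique, and the whole family converges.
\end{proof}

\end{document}
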